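\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Convex Polytopes and the Total Curvature of Affine Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{dw} Dumas and Wolf show that the hyperbolic affine sphere over a convex polygon with $m$ sides is conformally the plane, that its Pick differential is a polynomial of degree $m-3$, and that every such polynomial arises this way. Together with classical facts about complete surfaces, this gives an intrinsic test for polygons. A properly convex domain in $\rp^2$ is a polygon exactly when its Blaschke metric has finite total curvature, and the total curvature is then $-\frac{2\pi}3(m-3)$.

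By Cheng--Yau \cite{cy77,cy86}, a properly convex domain $\Omega\subset\rp^n$ has a complete Blaschke metric $h$ in every dimension, and by Calabi \cite{calabi} its Ricci curvature is nonpositive. So one may ask whether the total curvature of $h$ detects polytopes for $n\ge3$. There is then no holomorphic differential to work with, and to our knowledge the problem has been open in every such dimension. We solve it here. Write $B(o,R)$ for a geodesic ball of $h$.

\begin{thm}\label{main}
Let $\Omega\subset\rp^n$ be properly convex, $n\ge2$, and let $o\in\Omega$. Then $\Omega$ is a polytope if and only if
$$\mathcal K=\liminf_{R\to\infty}R^{2-n}\int_{B(o,R)}|\Scal_h|\,dv_h<\infty .$$
In that case the integral is $O(R^{n-2})$. Moreover $\mathcal K\ge c(n)>0$ unless $\Omega$ is a simplex, for which $h$ is flat.
\end{thm}

For a polytope $P$ we also compute the leading term. Take a complete flag of proper faces of $P$ and omit two consecutive faces. Call the remaining chain $\tau$ a \emph{hinge}. The faces which fit into the gap are the vertices and sides of a polygon, say an $m_\tau$-gon. Put $\kappa(P)=\sum_\tau(m_\tau-3)$, summed over all hinges. Regard $P$ as a bounded open set in $\re^n$ containing $0$, and let $P_R=(1-e^{-R})P$.

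\begin{thm}\label{formula}
For a convex polytope $P$ of dimension $n\ge2$,
$$\lim_{R\to\infty}R^{2-n}\int_{P_R}|\Scal_h|\,dv_h=\frac{4\pi\,\kappa(P)}{\sqrt3\,(n-2)!\,(n+1)^{(n-1)/2}} .$$
\end{thm}

For $n=2$ this is the formula above. For $n=3$ the hinges are the vertices and the facets, and Euler's relation shows that the limit is $\frac\pi{\sqrt3}(e-6)$, where $e$ is the number of edges.

The harder half of Theorem \ref{main} is that small curvature forces a polytope. It comes from an inequality valid for all convex domains.

\begin{thm}\label{volume}
There is a constant $C=C(n)$ so that for every properly convex $\Omega\subset\rp^n$, every $o\in\Omega$ and every $R\ge1$,
$$\Vol_h B(o,R)\le CR^n+CR^2\int_{B(o,CR)}|\Scal_h|\,dv_h .$$
If $\Omega$ is not a simplex, the term $CR^n$ may be dropped for $R$ large.
\end{thm}

Our asymptotics also decide in which dimensions Calabi's bound holds for the sectional curvature. It does for $n=2$. Tsuji \cite{tsuji} gives an example with $n=6$ in which it fails; see \cite[Remark 1.2.1]{mrt}.

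\begin{thm}\label{positive}
The Blaschke metric of the triangular bipyramid in $\rp^3$ has positive sectional curvature on some plane. For every $n\ge3$ there are smooth strictly convex domains in $\rp^n$ with the same property.
\end{thm}

The proofs compare the affine sphere with the flat one over a simplex. In dimension two, Loftin \cite{loftin} makes this comparison near a pole of the Pick differential. He bounds the metric by barriers, and then treats the structure equations along rays as a perturbed system with constant coefficients. Dumas--Wolf use the same two steps, and so do we. After reviewing the background in Section \ref{background}, we use simplicial cones as barriers in Section \ref{frames}. They give a canonical frame away from a set $Z$ on which the curvature is bounded away from zero.

In Section \ref{sectors} we develop this frame along finitely many two-dimensional sectors. If the sectors of size $L$ based at $x$ avoid $Z$, then $\Omega$, seen from $x$, is exponentially close to a simplex. Thus a test on surfaces controls a full $n$-dimensional ball. In Section \ref{average} we average over $x$. The sectors have area about $L^2$, and this is the source of the factor $R^2$ in Theorem \ref{volume}. Section \ref{polytopes} treats polytopes.

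Vernicos \cite{vernicos} and Vernicos--Walsh \cite{vw} characterize polytopes by the volume growth of the Hilbert metric, and we rely on their theorem. The decomposition into flag simplices used in Section \ref{polytopes} also appears in \cite{vw}. The limit in Theorem \ref{formula} is a sum of angle defects, as in the curvature of piecewise flat spaces \cite{cms}. For maximal surfaces in pseudo-hyperbolic space, Moriani \cite{moriani} relates polygonal boundaries to finite total curvature. The equality case of Calabi's bound is due to Moriani--Rungi--Trebeschi \cite{mrt}.

\section{Affine spheres and convex cones}\label{background}

Let $V$ be a real vector space of dimension $N=n+1$ with a volume form. Let $\cC\subset V$ be an open convex cone whose closure contains no line, and let $\Omega=\cC/\re_+$. We use the following results.

\smallskip\noindent(A) \emph{The potential} \cite{cy77,cy86}; for this formulation see \cite{fox}. There is a unique smooth convex function $F=F_\cC$ on $\cC$ which solves $\det D^2F=e^{2F}$ and tends to $+\infty$ at $\partial\cC$. It satisfies $F(\lambda x)=F(x)-N\log\lambda$, and it is invariant under linear isomorphisms up to an additive constant. If $\cC\subset\cC'$, then $F_\cC\ge F_{\cC'}$ on $\cC$. The level sets of $F$ are the hyperbolic affine spheres asymptotic to $\partial\cC$.

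Put $G=D^2F$, and write $|\cdot|_x$ for the norms it induces on $V$ and $V^*$ at $x$. Then
\begin{equation}\label{product}
G=g+\tfrac1N\,dF^2,\qquad g=Nh,
\end{equation}
so $(\cC,G)$ is the Riemannian product of $(\Omega,g)$ and a line. By uniqueness, the potential of a direct sum of cones is the sum of the potentials. The orthant $\cO=\{y_i>0\}$ has $F_\cO=-\sum\log y_i$ and is flat.

\smallskip\noindent(B) \emph{Compactness} \cite{benzecri,bh}. The group $\mathbf{GL}(V)$ acts cocompactly on the pairs $(\cC,x)$ with $x\in\cC$, in the Hausdorff topology. The potential depends continuously on $\cC$ in $C^\infty_{\rm loc}$. In particular the curvature of $g$ and its derivatives are bounded, small balls have volume bounded below, and $g$ is bi-Lipschitz to the Hilbert metric. All these bounds depend only on $n$.

\smallskip\noindent(C) \emph{Curvature.} We have $\Ric_g\le0$ \cite{calabi}. If the scalar curvature vanishes at one point, then $\Omega$ is a simplex \cite[Theorem D]{mrt}.

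\smallskip\noindent(D) \emph{Volume growth} \cite{vernicos,vw}. For the Hilbert metric, the quantity $\liminf R^{-n}\Vol B(o,R)$ is at least a positive constant depending on $n$, and it is finite if and only if $\Omega$ is a polytope. By (B) the same holds for $g$.

\smallskip
From now on distances and volumes on $\Omega$ refer to $g$, and $S=-\Scal_g\ge0$. Until Section \ref{polytopes}, the letters $c,C$ and the symbol $O(\cdot)$ denote positive constants and bounds depending only on $n$.

\section{Finding frames}\label{frames}

\subsection{The barriers}
For $\ep>0$ consider the simplicial cone
$$\cO_\ep=\Big\{y\in\re^N: y_i+\ep\textstyle\sum_ky_k>0\text{ for all }i\Big\}.$$
Call $x\in\cC$ \emph{$\ep$-simplicial} if there is a basis $b_1,\dots,b_N$ of $V$ with $x=\sum b_i$, in whose coordinates $\cO\subset\cC\subset\cO_\ep$. This depends only on the image of $x$ in $\Omega$, and it persists when $\ep$ increases. Suppose pairs $(\cC_k,x_k)$ converge to a pair whose cone is simplicial. Taking $b_i\in\cC_k$ near the edges of the limit, we see that for each $\ep$ the point $x_k$ is eventually $\ep$-simplicial.

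\begin{lem}\label{barrier}
Let $x$ be $\ep$-simplicial, $\ep\le1$, and normalize the volume form by the basis $b_i$. Then $\|F_\cC-F_\cO\|_{C^5}\le C\ep$ on the box $[\frac34,\frac32]^N$.
\end{lem}

\begin{proof}
By (A), $F_{\cO_\ep}\le F_\cC\le F_\cO$ on $\cO$, where
$$F_{\cO_\ep}=\log(1+N\ep)-\sum_i\log\Big(y_i+\ep\sum_ky_k\Big).$$
So $u=F_\cC-F_\cO$ is $O(\ep)$ on $[\frac12,2]^N$. Subtracting the two equations $\log\det D^2F=2F$ gives
$$a^{ij}u_{ij}=2u,\qquad (a^{ij})=\int_0^1(D^2F_\cO+sD^2u)^{-1}ds .$$
The cones between $\cO$ and $\cO_1$ form a compact family. By (B), the $a^{ij}$ are therefore uniformly elliptic with bounded derivatives. Now apply the interior Schauder estimates.
\end{proof}

\begin{lem}\label{move}
Let $x$ be $\ep$-simplicial, and let $x'$ be at Hilbert distance $d$ from $x$. If $4N^2\ep e^{2d}\le1$, then $x'$ is $4N\ep e^{2d}$-simplicial.
\end{lem}

\begin{proof}
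Write $x'=\sum y_ib_i$ with $\sum y_i=1$. The Hilbert distance in $\cO_\ep$ is at most that in $\cC$, so the ratios of the numbers $y_i+\ep$ are at most $e^{2d}$. Hence $e^{-2d}/2N\le y_i\le1$. We use the basis $y_ib_i$, whose coordinates are $z_i'=z_i/y_i$. It spans the same orthant. Put $\lambda=2N\ep e^{2d}$. For $z\in\cC$ we have $z_i'>-\lambda\sum z_k$, and also $z_i'\ge z_i-\lambda\sum z_k$. Summing the second inequality gives $\sum z_k'\ge\frac12\sum z_k$. So $z_i'>-2\lambda\sum z_k'$.
\end{proof}

\subsection{The frame}
At a point $x\in\cC$, consider the function $\zeta\mapsto D^3F_x(\zeta,\zeta,\zeta)$ on the sphere $|\zeta|_x=1$. For the orthant at $(1,\dots,1)$ it is $-2\sum\zeta_i^3$. Its minima are the standard basis vectors. They are nondegenerate and have value $-2$, and all other critical values are at least $-\sqrt2$.

Let $\ep_1=\ep_1(n)$ be small. We will shrink it finitely many times in Section \ref{sectors}. By Lemma \ref{barrier}, at an $\ep_1$-simplicial point there are exactly $N$ critical points with value less than $-\frac95$. Call them $v_1,\dots,v_N$. Up to order, they are smooth functions of $(D^2F,D^3F)$, and $v_i(\lambda x)=\lambda v_i(x)$.

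For the orthant, $v_i=y_i\,\partial/\partial y_i$, and this field is parallel for $G$. Let $v^i$ be the dual basis, and put $\nu(x)=-DF_x$. Then $\nu(x)(x)=N$. Lemma \ref{barrier} shows that at a point which is $\ep$-simplicial, $\ep\le\ep_1$,
\begin{equation}\label{frame-eq}
\begin{gathered}
G(v_k,v_l)=\delta_{kl}+O(\ep),\qquad D_{v_k}v_l=\delta_{kl}v_l+O(\ep),\\
x=\textstyle\sum v_k+O(\ep),\qquad \nu(x)=\textstyle\sum v^k+O(\ep),\\
|\nabla v_k|=O(\ep),\qquad |\mathrm{Rm}|=O(\ep).
\end{gathered}
\end{equation}
Here $D$ is the flat connection of $V$, while $\nabla$ and $\mathrm{Rm}$ belong to $G$. Errors are measured in $|\cdot|_x$.

Let $Z\subset\Omega$ be the closure of the set of points which are not $\ep_1$-simplicial, and let $U=\Omega\setminus Z$. The orderings of the frame form an $N!$-sheeted cover $\hat U$ of $U$. For $a\in\re^N$, the field $\sum a_kv_k$ is defined on the cone over $\hat U$, and it descends to a field $X_a$ on $\hat U$. We write $\Phi_a^t$ for the flow of either one. The only vectors $a$ we use are
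$$e_i,\qquad -e_j,\qquad e_i-e_j\quad(i\ne j).$$
By \eqref{product} and \eqref{frame-eq}, $|X_a|\le C$, and $|\nabla X_a|=O(\ep)$ at an $\ep$-simplicial point of $U$.

\begin{lem}\label{curved}
There are $c>0$ and $\rho\in(0,\frac12)$, depending on $n$ and $\ep_1$, so that $\int_{B(z,\rho)}S\ge c$ for all $z\in Z$.
\end{lem}

\begin{proof}
Suppose $S(x_k)\to0$ for points $x_k$ of cones $\cC_k$. By (B) and (C), a subsequence of the pairs converges, after linear maps, to a pair with simplicial cone. So $x_k$ is eventually $\ep_1$-simplicial. It follows that $S$ is bounded below on $Z$. The gradient and volume bounds in (B) finish the proof.
\end{proof}

\section{Developing along sectors}\label{sectors}

\subsection{Perturbed linear systems}
Fix $x$ in the cone over $\hat U$. For a nonzero vector or covector $y$, put $[y]=y/|y|_x$. The next lemma is the usual contraction estimate for a dominated linear system; compare \cite{bg}.

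\begin{lem}\label{contract}
Let $\ep_1$ be small enough. Suppose $y$ is reached from $x$ in total time $T$ by following flows $\Phi_a$ over $U$.
\begin{enumerate}
\item If for a fixed $i$ each $a$ is $e_i$ or some $e_i-e_j$, then $|y|_x\ge ce^{3T/4}$. The differential at $y$ of the map $y\mapsto[y]$, from $|\cdot|_y$ to $|\cdot|_x$, has norm at most $Ce^{-3T/4}$.
\item If for a fixed $j$ each $a$ is $-e_j$ or some $e_i-e_j$, the same two estimates hold for $\nu(y)$ and the map $y\mapsto[\nu(y)]$.
\end{enumerate}
The constants do not depend on $\ep_1$.
\end{lem}

\begin{proof}
Let $M(t)$ be the matrix whose columns are the frame at time $t$, written in the frame at $x$. By \eqref{frame-eq},
\begin{equation}\label{ode}
M'=M\big(\mathrm{diag}(a)+O(\ep_1)\big),\qquad M(0)=I .
\end{equation}
Let $\sigma_1\ge\sigma_2$ be the two largest singular values of $M(T)$. In case (1) we have $a_i=1$ and $a_k\le0$ for $k\ne i$. Applying Gronwall's inequality to $\Lambda^2M$ gives $\sigma_1\sigma_2\le e^{(1+C\ep_1)T}$.

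Split the $i$th row of $M$ into its $i$th entry $r$ and the remaining entries $r^\perp$. While $|r^\perp|\le r$, we have $r'\ge(1-C\ep_1)r$ and $|r^\perp|'\le C\ep_1r$. So the condition $|r^\perp|\le r$ is preserved, and $\sigma_1\ge e^{(1-C\ep_1)T}$.

Next we show $|y|_x\ge c\sigma_1$. Since $y$ is $\ep_1$-simplicial, $y\pm\zeta\in\cC$ whenever $|\zeta|_y\le c$. Since $x$ is $\ep_1$-simplicial, there is a functional $\ell$ with $|\ell|_x\le C$ and $|z|_x\le\ell(z)$ for all $z\in\cC$. Thus $2|\zeta|_x\le\ell(y+\zeta)+\ell(y-\zeta)\le C|y|_x$. Taking the supremum over $\zeta$ gives the claim.

Finally, the derivative of $[y]$ in a direction $\zeta$ has length
$$\frac{|y\wedge\zeta|_x}{|y|_x^2}\le C\,\frac{\sigma_1\sigma_2}{\sigma_1^2}\,|\zeta|_y\le Ce^{-(1-C\ep_1)T}|\zeta|_y .$$
This proves (1).

For (2), the inverse transpose of $M$ solves \eqref{ode} with $-a$ in place of $a$. The dual cone lies between the duals of $\cO_{\ep_1}$ and $\cO$. So by \eqref{frame-eq} it contains a ball of radius $c$ about $\nu(y)$, and it has a functional like $\ell$ at $x$. Also $|D_\zeta\nu|_y=|\zeta|_y$. The same argument now applies.
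\end{proof}

\subsection{The sector estimate}
For $x\in\hat U$ and two of our vectors $a,b$, the \emph{sector} of size $L$ is the map $(s,t)\mapsto\Phi_b^t\Phi_a^sx$ on $[0,L]^2$. Say that $x$ is \emph{$L$-clear} if all of its sectors of size $L$ are defined, so that none of these trajectories reaches $Z$.

\begin{prop}\label{sector}
If $\ep_1$ is small enough, an $L$-clear point is $Ce^{-L/2}$-simplicial.
\end{prop}

\begin{proof}
We may assume $L$ is large. Lift $x$ to the cone, and put
$$p_i=[\Phi^L_{e_i}x]\in\cC,\qquad \xi_j=[\nu(\Phi^L_{-e_j}x)].$$
Each $\xi_j$ is positive on $\cC$. We will see that the $p_i$ serve as vertices and the $\xi_j$ as facets.

First, let $\theta>0$ be small, depending on $n$. We claim $p_i$ is within $\theta$ of $v_i(x)$. By Lemma \ref{contract}, the curve $t\mapsto[\Phi^t_{e_i}x]$ has length at most $Ce^{-3L_0/4}$ after time $L_0$. For fixed $L_0$, \eqref{frame-eq} and \eqref{ode} show that
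$$\Phi^{L_0}_{e_i}x=e^{L_0}v_i(x)+\sum_{k\ne i}v_k(x)+O(\ep_1e^{CL_0}).$$
Choosing $L_0$ large and then $\ep_1$ small proves the claim. In the same way $\xi_j$ is within $\theta$ of $v^j(x)$.

Now fix $i\ne j$. For $0\le s\le L$ consider the paths
$$y(s)=\Phi^{L-s}_{e_i-e_j}\Phi^s_{e_i}x,\qquad z(s)=\Phi^{L-s}_{e_i-e_j}\Phi^s_{-e_j}x .$$
Both start at $q=\Phi^L_{e_i-e_j}x$. Since $|\nabla v_k|=O(\ep_1)$, both have speed at most $Ce^{L/8}$ for $G$ when $\ep_1$ is small. Lemma \ref{contract}(1) applies at every $y(s)$, and part (2) at every $z(s)$, each with $T=L$. Integrating in $s$, we find
$$|p_i-[q]|_x+|\xi_j-[\nu(q)]|_x\le CLe^{-5L/8}.$$
On the other hand $\nu(q)(q)=N$, while $|q|_x$ and $|\nu(q)|_x$ are at least $ce^{3L/4}$. Therefore
\begin{equation}\label{incidence}
0<\xi_j(p_i)\le Ce^{-L/2}\qquad(i\ne j).
\end{equation}

By the first step, $x=\sum c_ip_i$ with $\frac12\le c_i\le2$, and $\xi_j(p_j)\ge\frac12$. Take $b_i=c_ip_i$. In these coordinates $\cO\subset\cC$. For $y\in\cC$, the inequality $\xi_j(y)>0$ and \eqref{incidence} give $y_j>-Ce^{-L/2}\sum|y_k|$. As $L$ is large, this forces $\sum|y_k|\le2\sum y_k$. So $\cC\subset\cO_\ep$ with $\ep=Ce^{-L/2}$.
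\end{proof}

The constant $\ep_1$ is now fixed. Since $|X_a|\le C$, a point $x\in\hat U$ is $L$-clear for $L=c\,d(x,Z)$. Combining Proposition \ref{sector} with \eqref{frame-eq}, and using (B) on $Z$, we obtain the following.

\begin{prop}\label{decay}
The set $Z$ is empty only if $\Omega$ is a simplex. Otherwise there is $c_0=c_0(n)>0$ so that the weight $w=e^{-c_0d(\cdot,Z)}$ satisfies
$$|\mathrm{Rm}|\le Cw\ \text{ on }\Omega,\qquad |\nabla X_a|\le Cw\ \text{ on }\hat U .$$
\end{prop}

\section{Volume and curvature}\label{average}

In the first two subsections $\Omega$ is not a simplex, and $o\in Z$.

\subsection{The weight}

\begin{lem}\label{weight}
For all $R>0$, $\int_{B(o,R)}w\le C\int_{B(o,2R+2)}S$.
\end{lem}

\begin{proof}
Let $Z_0$ be a maximal $1$-separated subset of $Z$. For $z\in Z_0$, let $W_z$ be the set of points for which $z$ is a nearest point of $Z_0$. A minimizing geodesic $\gamma$ from $z$ to a point of $W_z$ satisfies $d(\gamma(t),Z_0)=t$. So $d(\gamma(t),Z)\ge t-1$, and $\Ric\ge-Ce^{-c_0t}$ along $\gamma$.

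Write the volume density in polar coordinates about $z$ as $f^{n-1}$. Bishop's inequality gives $f''\le Ce^{-c_0t}f$, with $f(0)=0$ and $f'(0)=1$. Hence $f\le Ct$, and
$$\int_{W_z}w\le C\int_0^\infty e^{-c_0t}t^{n-1}dt\le C.$$
If $W_z$ meets $B(o,R)$, then $z\in B(o,2R+1)$. The balls $B(z,\rho)$ are disjoint, so Lemma \ref{curved} bounds the number of such $z$ by $C\int_{B(o,2R+2)}S$.
\end{proof}

\subsection{Averaging over sectors}
Call $\int w\,dt$ the \emph{exposure} of an arc of a trajectory of $X_a$. Choose $\delta=\delta(n)\in(0,1)$ so that an arc along which $d(\cdot,Z)$ drops from $1$ to $\frac12$, or from $\frac12$ to $\frac14$, has exposure greater than $2\delta$. By Proposition \ref{decay}, along an arc of exposure at most $2\delta$, the differential of the flow and its inverse are bounded by $C$. This bound does not depend on the length of the arc.

Let $L\ge1$, and let $x\in\hat U$ have $d(x,Z)\ge1$. Fix $a$ and $b$. Follow $x_s=\Phi_a^sx$ until the time $T$ at which $s=L$ or the exposure reaches $\delta$, whichever comes first. For $s\le T$ we have $d(x_s,Z)\ge\frac12$. Follow $\Phi_b^tx_s$ until the time $T(s)$ defined by the same rule, and put
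$$J_{ab}(x)=\int_0^T\!\!\int_0^{T(s)}w(\Phi_b^tx_s)\,dt\,ds .$$

\begin{lem}\label{hit}
There is $c_1=c_1(n)>0$ so that $x$ is $L$-clear if $J_{ab}(x)<c_1$ for all $a,b$.
\end{lem}

\begin{proof}
It is enough to bound $J_{ab}$ below when $T<L$ or some $T(s)<L$. Since $w\le1$, all these times are at least $\delta$. Since $\log w$ is Lipschitz, the inner integral is at least $c\,w(x_s)$. So if $T<L$, then $J_{ab}\ge c\delta$.

Suppose $T(s_0)<L$. Let $f(s)$ be the exposure of $t\mapsto\Phi_b^tx_s$ over the fixed interval $[0,T(s_0)]$, so that $f(s_0)=\delta$. As long as $f(s)\le2\delta$, this arc stays at distance at least $\frac14$ from $Z$, and its derivative in $s$ is bounded by $C$. Thus $|f'|\le Cf$ almost everywhere. By continuity, $f$ is defined and lies between $\frac\delta2$ and $2\delta$ for all $s\in[0,T]$ with $|s-s_0|\le c$. For these $s$ the inner integral is at least $\frac\delta2$. Hence $J_{ab}\ge\frac\delta2\min(c,\delta)$.
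\end{proof}

\begin{prop}\label{centered}
For $R\ge1$, $\Vol B(o,R)\le CR^2\int_{B(o,CR)}S$.
\end{prop}

\begin{proof}
Let $L=C_1R$. If $C_1=C_1(n)$ is large, then no point of $\hat U$ over $B(o,R)$ is $L$-clear. For such a point would be $Ce^{-L/2}$-simplicial, by Proposition \ref{sector}. Lemma \ref{move} and (B) would then make every point of $B(o,1)$ $\ep_1$-simplicial, although $o\in Z$.

Let $A\subset\hat U$ be the preimage of $\{x\in B(o,R):d(x,Z)\ge1\}$. By Lemma \ref{hit}, $\sum_{a,b}J_{ab}\ge c_1$ on $A$. For fixed $s$ and $t$, consider the map $x\mapsto\Phi_b^t\Phi_a^sx$ on the set of $x\in A$ for which $s\le T$ and $t\le T(s)$. It is injective, its Jacobian is at least $c$, and its image lies over $B(o,R+CL)$. Fubini's theorem gives
$$c_1\Vol A\le\sum_{a,b}\int_AJ_{ab}\le CL^2\int_{B(o,R+CL)}w .$$
On the rest of $B(o,R)$ we have $w\ge e^{-c_0}$, so its volume is at most $C\int_{B(o,R)}w$. Now apply Lemma \ref{weight}.
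\end{proof}

\subsection{Results}

\begin{proof}[Proof of Theorem \ref{volume}]
Passing between $h$ and $g$ only changes the constants. A simplex is flat, so assume $Z\ne\emptyset$, and let $o\in\Omega$ be arbitrary. If $d(o,Z)\le2R$, apply Proposition \ref{centered} to a ball of radius $3R$ about a nearest point of $Z$. This case holds for all large $R$. If $d(o,Z)>2R$, then $\Ric\ge-Ce^{-c_0R}\ge-CR^{-2}$ on $B(o,R)$, and Bishop's inequality gives $\Vol B(o,R)\le CR^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Omega$ is not a simplex, Theorem \ref{volume} shows that
$$\liminf_{R\to\infty}R^{-n}\Vol B(o,R)\le C\mathcal K .$$
By (D), we get $\mathcal K\ge c(n)$, and $\Omega$ is a polytope if $\mathcal K<\infty$.

Conversely, let $\Omega=P$ be a polytope. The Hilbert distance from $0$ to a point of $\partial P_R$ is $\frac R2$ up to a bounded error. So by (B), $B(o,R)\subset P_{CR}$ for large $R$. The bound $O(R^{n-2})$ then follows from Theorem \ref{formula}, which is proved below.
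\end{proof}

\section{Polytopes}\label{polytopes}

Now let $\cC$ be the cone over a polytope $P$. Constants may depend on $P$ and on its position in $\re^n$.

\subsection{Flag coordinates}
For each nonzero face $E$ of $\overline\cC$, choose a vector $b_E$ in its relative interior. Let $f=(E_1\subset\dots\subset E_N=\overline\cC)$ be a flag, with $\dim E_k=k$. Put $E_0=0$, $b_{E_0}=0$ and $u_k=b_{E_k}-b_{E_{k-1}}$. For $t_1\ge\dots\ge t_N$, define
\begin{equation}\label{chart}
x_f(t)=\sum_{k=1}^Ne^{t_k}u_k=\sum_{k=1}^{n}(e^{t_k}-e^{t_{k+1}})b_{E_k}+e^{t_N}b_{E_N}.
\end{equation}
The \emph{gaps} $s_k=t_k-t_{k+1}\in[0,\infty)$, $1\le k\le n$, are coordinates on one simplex of a barycentric subdivision of $P$, with its points on $\partial P$ removed. These simplices tile $P$, and the gaps are continuous functions on all of $P$.

Let $\ell$ be the functional which equals $1$ on $P$. Then $\ell(x_f(t))$ is comparable to $e^{t_1}$. Each facet functional is at least $ce^{t_N}$ at $x_f(t)$, and the one for $E_{N-1}$ is at most $Ce^{t_N}$. Hence
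\begin{equation}\label{exhaust}
\big\{\textstyle\sum s_k\le R-C\big\}\subset P_R\subset\big\{\textstyle\sum s_k\le R+C\big\}.
\end{equation}

For faces $E\subset E'$, let $E'/E$ be the image of $E'$ modulo the span of $E$. It is a polyhedral cone containing no line.

\begin{lem}\label{split}
Consider a sequence of points $x_f(t)$ along which each gap either converges or tends to infinity. Let $k_1<\dots<k_r$ be the indices of the divergent gaps, and put $k_0=0$, $k_{r+1}=N$. In the coordinates of the basis $e^{t_k}u_k$, the cones $\overline\cC$ converge to $\bigoplus_jE_{k_j}/E_{k_{j-1}}$. Here the $j$th summand is written in the limit of the basis $e^{t_k-t_{k_j}}u_k$, $k_{j-1}<k\le k_j$. The point $x_f(t)=(1,\dots,1)$ is interior to the limit.
\end{lem}

\begin{proof}
Let $p\in E_{k_j}$. The coordinates of $e^{t_{k_j}}p$ vanish in the blocks after the $j$th, and tend to zero in the blocks before it. So $e^{t_{k_j}}p$ converges to the image of $p$ in the $j$th summand. Thus any limit of the cones contains the direct sum.

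Conversely, let $\xi$ be a functional which is nonnegative on $E_{k_j}$ and zero on $E_{k_{j-1}}$. Add a large multiple of a nonnegative functional which vanishes on $\overline\cC$ exactly along $E_{k_j}$. Since $\cC$ is polyhedral, this makes $\xi$ nonnegative on $\cC$. The coordinates of $e^{-t_{k_j}}\xi$ vanish in the blocks before the $j$th, and tend to zero in those after it. So $e^{-t_{k_j}}\xi$ converges to the functional induced on the $j$th summand. Thus any limit lies in the direct sum.

The $j$th component of $(1,\dots,1)$ has the form \eqref{chart} for the cone $E_{k_j}/E_{k_{j-1}}$, so it is interior.
\end{proof}

We have $\partial x_f/\partial t_k=e^{t_k}u_k$. So by (B), along such a sequence the matrix of $G$ in the coordinates $t$ converges, together with the scalar curvature. Every sequence has a subsequence of this kind. Therefore $g$ is uniformly comparable to $\sum ds_k^2$ on each simplex, and the gaps are Lipschitz on $P$.

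Put $\mu=\min_{1\le k<n}(s_k+s_{k+1})$. If $\mu\to\infty$, every summand in Lemma \ref{split} has dimension at most two, so the limit is simplicial. Thus $\mu$ is bounded on $Z$, and Proposition \ref{decay} gives
\begin{equation}\label{poly-decay}
S\le Ce^{-c\mu}.
\end{equation}

\subsection{The main curvature computation}
We first recall the case of an $m$-gon $Q$. By \cite{dw}, its Blaschke metric is $e^\psi|dz|^2$ on $\mathbb C$, with Pick differential a polynomial $q$ of degree $m-3$. The Gauss curvature is $K=-1+\mathrm{const}\cdot|q|^2e^{-3\psi}\le0$. By \eqref{poly-decay}, $K\to0$ at infinity, so $\psi=\frac23(m-3)\log|z|+O(1)$. Jensen's formula for the subharmonic function $\psi$ gives
\begin{equation}\label{polygon}
\int_Q(-K)\,dA=\frac12\int_{\mathbb C}\Delta\psi=\frac{2\pi}3(m-3).
\end{equation}

\begin{proof}[Proof of Theorem \ref{formula}]
Fix a flag $f$ and an index $k<n$. Consider the part of the simplex of $f$ on which $\mu=s_k+s_{k+1}$. Put $\sigma=(s_k,s_{k+1})$, and write the other $n-2$ gaps as $s'=Ry$. This substitution absorbs the factor $R^{2-n}$. By \eqref{exhaust} and \eqref{poly-decay}, for large $R$ the integrand in $(\sigma,y)$ is at most $Ce^{-c|\sigma|}$ and is supported in $\sum y_l\le2$.

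Fix $\sigma$, and fix $y$ with positive entries and $\sum y_l\ne1$. For large $R$ the point lies in our part of the simplex, and it lies in $P_R$ exactly when $\sum y_l<1$. By Lemma \ref{split} the cones converge to the sum of $N-3$ rays and the cone $E_{k+2}/E_{k-1}$. The latter is the cone over the polygon $Q$ of the hinge $\tau$ obtained by omitting $E_k$ and $E_{k+1}$ from $f$. The pair $\sigma$ gives the flag coordinates on $Q$.

The limit of $G$ is
$$g_Q+\tfrac13dF_Q^2+\sum_{l\ne k,k+1,k+2}dt_l^2,$$
where $F_Q+3t_{k+2}$ is a function of $\sigma$. Its scalar curvature is $2K_Q$. Its volume form is $\sqrt3\,dA_Q\,dt_{k+2}\prod dt_l$, which equals $\sqrt3\,dA_Q\,ds'\,dt_N$. By \eqref{product}, the volume form of $G$ is also $\sqrt N\,dv_g\,dt_N$. So $S\,dv_g$ converges to
$$\sqrt{3/N}\,(-2K_Q)\,dA_Q\,ds' .$$

The set $\{y\ge0,\ \sum y_l<1\}$ has volume $1/(n-2)!$. As $f$ runs over the flags containing $\tau$, the corresponding triangles tile $Q$. Dominated convergence and \eqref{polygon} now give
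$$\lim_{R\to\infty}R^{2-n}\int_{P_R}S\,dv_g=\frac{\sqrt{3/N}}{(n-2)!}\sum_\tau\frac{4\pi}3(m_\tau-3).$$
Replacing $g$ by $h=g/N$ multiplies the integral by $N^{1-n/2}$.
\end{proof}

\subsection{Positive sectional curvature}

\begin{proof}[Proof of Theorem \ref{positive}]
The cone over the bipyramid is
$$\cC=\{x\in\re^4:x_i>|x_4|\text{ for }i=1,2,3\}.$$
The reflection $x_4\mapsto-x_4$ is an isometry. Its fixed set in $P$ is an open triangle $\Delta$, which is therefore totally geodesic. The vertices and sides of $\Delta$ are faces of $P$. Choose $b_{\overline\cC}$ in the plane $x_4=0$. By \eqref{chart}, $\Delta$ is then the union of six sectors $\{s_3=0\}$, one for each incident vertex and side of $\Delta$.

In one such sector let $s_1,s_2\to\infty$. By Lemma \ref{split}, the cones converge to the sum of two rays and a two-dimensional cone. Varying $t_3=t_4$ dilates the last summand. So the metric of the sector converges to the Euclidean metric $\sum dt_k^2$ on $\re^4/\re(1,1,1,1)$, restricted to $t_3=t_4$. In this metric the sector is spanned by $(1,0,0,0)$ and $(1,1,0,0)$, and its angle is $\arccos(1/\sqrt3)<\pi/3$. Let $\theta=6\arccos(1/\sqrt3)<2\pi$.

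Let $\Delta_R$ be the union of the parts of the six sectors of Euclidean radius at most $R$. It is a disk with piecewise smooth boundary. The metric $g$ is uniformly comparable to the Euclidean one on each sector. So dominated convergence shows that $\Delta_R$ has area $A\sim\frac12\theta R^2$ and perimeter $\Lambda\sim\theta R$. Thus
$$\frac{\Lambda^2}{4\pi A}\longrightarrow\frac\theta{2\pi}<1 .$$
A disk of nonpositive curvature satisfies $\Lambda^2\ge4\pi A$ \cite{weil}. So the Gauss curvature of $\Delta$ is positive somewhere, and it is a sectional curvature of $P$.

Adding rays to $\cC$ multiplies $(P,g)$ by a Euclidean factor, which gives polytopes with some positive curvature for every $n\ge3$. By (B), all nearby convex domains have some positive curvature too, and these include smooth strictly convex ones.
\end{proof}

\begin{rem}
The six arcs at infinity of $\Delta$ form a short spindle in the face lattice of $P$. This is the obstruction to nonpositive curvature found by Brady--McCammond \cite{bm} for orthoscheme complexes of posets.
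\end{rem}

\end{document}
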